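# A short proof of the Astala–González characterization of chord-arc curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astala and González characterized chord-arc curves by the invertibility of the Beltrami operator $I-\mu S$ on $L^2(dm/|y|)$. We deduce both directions of their theorem, and their boundedness criterion, from a single estimate. That estimate follows from Cauchy's formula, one integration by parts and one Schur test. We also construct the required bilipschitz map explicitly, so the whole proof uses only textbook results.

## 1. Introduction

### The theorems

Write $z=x+iy$ and $\zeta=\xi+i\eta$. Let $\mathbb H$ be the upper half-plane and $m$ area measure. The Cauchy and Beurling transforms are
$$
Tf(z)=-\frac1\pi\int\frac{f(\zeta)}{\zeta-z}\,dm(\zeta),\qquad
Sf(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(\zeta)}{(\zeta-z)^2}\,dm(\zeta).
$$
Put
$$
X=L^2\Big(\mathbb C,\frac{dm}{|y|}\Big),\qquad
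[\nu]^2=\sup_{x_0\in\mathbb R,\ s>0}\frac1s\int_{B(x_0,s)}\frac{|\nu|^2}{|y|}\,dm .
$$
Thus $[\nu]<\infty$ means that $|\nu|^2dm/|y|$ is a Carleson measure. Let $X_c\subset L^2(\mathbb C)$ be the space of compactly supported elements of $X$. Operators on $X$ are first defined on $X_c$.

If $\|\mu\|_\infty<1$, then $I-\mu S$ is invertible on $L^2(\mathbb C)$. As in [AG], *invertibility on $X$* means that this inverse satisfies
$$
\|(I-\mu S)^{-1}\psi\|_X\le C\|\psi\|_X\qquad(\psi\in X_c).\tag{1}
$$
If $\mu$ has compact support and $\mu S$ is bounded on $X$, this is ordinary invertibility, because $h\in X$ then has compact support exactly when $(I-\mu S)h$ does.

A *quasicircle* $\Gamma$ is the image of $\mathbb R$ under a quasiconformal map of $\mathbb C$. It is *chord-arc* if the length of each bounded subarc is at most a constant times the distance between its endpoints. It is *analytic at $\infty$* if some function $\gamma(z)=cz+c_0+O(1/z)$, $c\ne0$, holomorphic for large $|z|$, maps the two ends of $\mathbb R$ onto those of $\Gamma$. We write $\mu_\rho=\bar\partial\rho/\partial\rho$ for the dilatation of $\rho$ and $J_\rho$ for its Jacobian.

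**Main Theorem** ([AG, Theorem 2]). *For a quasicircle $\Gamma$ analytic at $\infty$, the following are equivalent.*

*(i) $\Gamma$ is chord-arc.*

*(ii) $\Gamma=\rho(\mathbb R)$ for a quasiconformal map $\rho$ of $\mathbb C$ such that $\mu=\mu_\rho$ has compact support, $[\mu]<\infty$, and $I-\mu S$ is bounded and invertible on $X$.*

*In (ii), $\rho$ can be chosen bilipschitz.*

**Boundedness Theorem** ([AG, Theorem 1]). *For $\nu\in L^\infty(\mathbb C)$, the operator $\nu S$ is bounded on $X$ if and only if $[\nu]<\infty$. With absolute constants,*
$$\|\nu S\|_{X\to X}\simeq\|\nu\|_\infty+[\nu].$$

The term $\|\nu\|_\infty$ is not displayed in [AG]. It is needed, as $\nu=\frac12\mathbf 1_{B(i,\varepsilon)}$ shows.

### Previous work and what is new

The small-constant theory is due to Semmes [S]. For the full theorem, the only proof I know is the original one. Liu [L] recently characterized chord-arc curves by the invertibility of a different operator, acting on BMOA. His proof uses the boundedness of the Cauchy integral on the curve.

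The statements above are not new. The contribution is their proof, which simplifies [AG] in three ways.

1. **Boundedness and (i)⇒(ii).** In [AG], a Whitney decomposition argument is run first on the line and then on the curve. The second run imports two theorems on chord-arc domains: the Jerison–Kenig square function theorem [JK] and Zinsmeister's embedding theorem [Z]. Here one pointwise inequality, (8), replaces both decompositions, and the elementary Lemma 1 replaces both theorems.

2. **(ii)⇒(i).** In [AG], one proves rectifiability, estimates a jump problem by duality, deduces the boundedness of a pulled-back Cauchy integral, and tests that operator. Here we apply (1) to one explicit function per interval. This gives rectifiability and the chord-arc bound together.

3. **The map $\rho$.** In [AG], it is quoted from Semmes's extension lemma. Section 5 constructs it without $A_\infty$ weights, and also arranges the compact support of $\mu$.

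Thus Sections 2–4 replace the arguments of [AG] together with their inputs from [JK] and [Z]. Section 5 proves the remaining input.

Several ideas are borrowed. Combining an area integral with Schur's test comes from [CJS]. The change of variables and the subtraction of a reflected kernel appear in [AG]. Integrating by parts and absorbing a Carleson error is familiar from elliptic theory, for example [KKPT]. The function $1/(w-w_0)$ is a classical test for regularity of curves; see [BG]. Section 5 follows the scheme of [JK, S], composing a Riemann map with an extension of Beurling–Ahlfors type. We build that extension from the Poisson kernel, where [FKP] use the heat kernel.

### Textbook facts

Besides Schur's test, the Koebe and Bieberbach theorems and the Riesz decomposition of superharmonic functions, we use the following facts [A, AIM, G].

* $S$ is an isometry of $L^2$, and $S\bar\partial H=\partial H$ whenever $\nabla H\in L^2$. For compactly supported $f\in L^2$ we have $\bar\partial Tf=f$ and $\partial Tf=Sf$. If also $f\in L^p$ with $p>2$, then $Tf$ is continuous.
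* For $D=B(w_0,d)$, the function $T\mathbf 1_D(w)$ equals $\overline{w-w_0}$ in $D$ and $d^2/(w-w_0)$ outside $D$.
* A quasiconformal map $\rho$ of $\mathbb C$ lies in $W^{1,p}_{\rm loc}$ for some $p>2$. It is quasisymmetric: $|z_1-z|\le t|z_2-z|$ implies $|\rho(z_1)-\rho(z)|\le C(t)|\rho(z_2)-\rho(z)|$.
* The $K$-quasiconformal maps of $\mathbb C$ fixing $0$ and $1$ form a compact family. A Riemann map of $\mathbb H$ onto a side of a quasicircle, fixing $\infty$, extends quasiconformally to $\mathbb C$.
* Carleson's embedding theorem on the line: with $Pf(z)=\frac1\pi\int_{\mathbb R}\frac{|y|}{|t-z|^2}f(t)\,dt$,
$$
\|\nu\,Pf\|_X\lesssim[\nu]\,\|f\|_{L^2(\mathbb R)}.\tag{2}
$$

Let $\mathcal D$ denote the bounded functions with compact support in $\mathbb C\setminus\mathbb R$. For $g\in X_c$, the *truncations* $g\mathbf 1_{\{|y|>1/n,\ |g|<n\}}$ lie in $\mathcal D$. They converge to $g$ in $X$ and in each $L^p$, $p<\infty$, that contains $g$.

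## 2. The key estimate

Call $\rho$ *admissible* if it is an orientation-preserving bilipschitz homeomorphism of $\mathbb C$ with $[\mu_\rho]<\infty$. In this section $\rho$ is admissible and $\mu=\mu_\rho$. Constants depend only on $[\mu]$ and the bilipschitz constant.

**Lemma 1.** *Let $F$ be holomorphic near $\rho(\overline{\mathbb H})$, with $|F(w)|+|F'(w)|=O(|w|^{-2})$ at infinity. Then $G=F\circ\rho$ satisfies*
$$
|G|\lesssim P|G|\ \text{ in }\mathbb H,\qquad
\int_{\mathbb R}|G|^2dx\lesssim\int_{\mathbb H}y\,|\partial G|^2dm .\tag{3}
$$

*Proof.* Let $z\in\mathbb H$. The point $\rho(\bar z)$ lies outside $\rho(\overline{\mathbb H})$, so Cauchy's formula on the images of large half-discs gives
$$
G(z)=\frac1{2\pi i}\int_{\mathbb R}\Big(\frac1{\rho(t)-\rho(z)}-\frac1{\rho(t)-\rho(\bar z)}\Big)G(t)\rho'(t)\,dt .
$$
Since $\rho$ is bilipschitz, the bracket is $O(y/|t-z|^2)$. This proves the first inequality.

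For the second we use the identity
$$
\int_{\mathbb R}|G|^2dx=4\int_{\mathbb H}yJ_G\,dm-4\operatorname{Im}\int_{\mathbb H}\overline G\,\bar\partial G\,dm .\tag{4}
$$
If $G=u+iv$ is any smooth function with compact support in $\overline{\mathbb H}$, then
$$
\begin{aligned}
2J_G&=\partial_x(uv_y-vu_y)-\partial_y(uv_x-vu_x),\\
2\operatorname{Im}(\overline G\,\bar\partial G)&=(uv_x-vu_x)+\tfrac12\partial_y|G|^2 .
\end{aligned}
$$
The first line gives $2\int_{\mathbb H}yJ_G=\int_{\mathbb H}(uv_x-vu_x)$. Integrating the second then gives (4). Our $G$ is Lipschitz with $|G|+|\nabla G|=O(|z|^{-2})$, so (4) extends to it by cutting off and smoothing.

Put $M=\|G\|_{L^2(\mathbb R)}$ and $N^2=\int_{\mathbb H}y|\partial G|^2dm$. Both are finite. We have $J_G\le|\partial G|^2$ and $\bar\partial G=\mu\,\partial G$. Hence (4), Cauchy–Schwarz, the first inequality of (3) and (2) give
$$
M^2\le4N^2+4N\,\|\mu G\mathbf 1_{\mathbb H}\|_X\le4N^2+CNM .
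$$
Therefore $M\lesssim N$. ∎

Define $S_\rho g=\big(S(g\circ\rho^{-1})\big)\circ\rho$. This operator is bounded on $L^2(\mathbb C)$ and has kernel $-\frac1\pi J_\rho(\zeta)(\rho(\zeta)-\rho(z))^{-2}$.

**Proposition 2.** *For every $\nu\in L^\infty(\mathbb C)$,*
$$
\|S_\rho g\|_{L^2(\mathbb R)}\lesssim\|g\|_X\qquad(g\in\mathcal D),\tag{5}
$$
$$
\|\nu S_\rho g\|_X\lesssim(\|\nu\|_\infty+[\nu])\,\|g\|_X\qquad(g\in X_c).\tag{6}
$$

*Proof.* The operator
$$
Qf(z)=\int_{\mathbb C}\frac{f(\zeta)}{|\zeta-z|\,|\zeta-\bar z|}\,dm(\zeta)
$$
has a positive symmetric kernel. By scaling, $Q(|y|^{-1/2})=c|y|^{-1/2}$, where $c=\int|\eta|^{-1/2}|\zeta^2+1|^{-1}dm<\infty$. By Schur's test, $Q$ is bounded on $L^2(\mathbb C)$.

By truncation and Fatou's lemma, we may assume $g\in\mathcal D$. By linearity and the symmetry $\rho(z)\mapsto\rho(-z)$, we may assume that $g$ is supported in the lower half-plane. Put
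$$G=S_\rho g,\qquad f=|y|^{-1/2}g,$$
so that $\|f\|_2=\|g\|_X$. Lemma 1 applies to $G$, with $F=S(g\circ\rho^{-1})$.

*The upper half-plane.* If $y>0>\eta$, then both $|y\eta|^{1/2}$ and $|\zeta-\bar z|$ are at most $|\zeta-z|$. Thus
$$
y^{1/2}|\partial G(z)|\lesssim\int\frac{|y\eta|^{1/2}}{|\zeta-z|^3}|f(\zeta)|\,dm(\zeta)\le Q|f|(z).
$$
With (3), this proves (5).

*The lower half-plane.* For $y,\eta<0$ put
$$\tau=(\eta/y)^{1/2},\qquad A=\rho(\zeta)-\rho(z),\qquad B=\rho(\zeta)-\rho(\bar z).$$
For almost every such $z$,
$$
\frac{G(z)-G(\bar z)}{|y|^{1/2}}-S_\rho f(z)
=-\frac1\pi\int\Big(\frac{\tau-1}{A^2}-\frac{\tau}{B^2}\Big)f(\zeta)J_\rho(\zeta)\,dm(\zeta).\tag{7}
$$
Let $a=|\zeta-z|\simeq|A|$ and $b=|\zeta-\bar z|\simeq|B|$, so $a\le b\le a+2|y|$. The bracket in (7) is $O(1/(ab))$, as two cases show.

* If $a\le|y|$, then $\tau\le2$ and $|\tau-1|\le|\tau^2-1|\le a/|y|\le3a/b$. This gives the bound.
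* If $a>|y|$, then $a\simeq b$. Write the bracket as $\tau(A^{-2}-B^{-2})-A^{-2}$. Since $|A-B|\lesssim|y|$ and $\tau|y|\le b$, it is $O(b^{-2})$.

So the right side of (7) is $O(Q|f|(z))$. Bounding $G$ in $\mathbb H$ by (3), we obtain
$$
|G|\lesssim P|G|+|y|^{1/2}\big(|S_\rho f|+Q|f|\big)\quad\text{a.e. in }\mathbb C.\tag{8}
$$
Multiply by $|\nu|$ and take norms in $X$. By (2) and (5), the first term contributes at most $C[\nu]\|g\|_X$. The second contributes at most $C\|\nu\|_\infty\|f\|_2$. This proves (6). ∎

## 3. Boundedness and invertibility

**Proof of the Boundedness Theorem.** The upper bound is (6) with $\rho=\mathrm{id}$.

For the lower bound, take $z_0=x_0+iy_0$ with $y_0\ge0$, and let $g=\mathbf 1_{B(z_0+2is,\,s)}$. On $B(z_0,s)$ we have $|Sg|=s^2|z-z_0-2is|^{-2}\ge1/9$. Hence
$$
\int_{B(z_0,s)}\frac{|\nu|^2}{|y|}\,dm\le81\,\|\nu S\|^2\,\frac{\pi s^2}{y_0+s}.
$$
Taking $y_0=0$ bounds $[\nu]$. Letting $s\to0$ with $y_0>0$ gives $|\nu|\le9\|\nu S\|$ almost everywhere in $\mathbb H$. The lower half-plane is symmetric. ∎

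Both directions of the Main Theorem use the chain rule. For $H=u\circ\rho$ and $\mu=\mu_\rho$, it reads
$$
\begin{aligned}
\bar\partial H&=\mu\,\partial\rho\,(\partial u\circ\rho)+\overline{\partial\rho}\,(\bar\partial u\circ\rho),\\
\bar\partial H-\mu\,\partial H&=(1-|\mu|^2)\,\overline{\partial\rho}\,(\bar\partial u\circ\rho).
\end{aligned}\tag{9}
$$

**Proposition 3.** *If $\rho$ is admissible and $\mu=\mu_\rho$, then (1) holds.*

*Proof.* Given $\psi\in X_c$, put
$$
g=\frac{\psi}{(1-|\mu|^2)\overline{\partial\rho}},\qquad H=\big(T(g\circ\rho^{-1})\big)\circ\rho .
$$
Then $|g|\simeq|\psi|$ and $\nabla H\in L^2$, so $\partial H=S\bar\partial H$. By (9),
$$
(I-\mu S)^{-1}\psi=\bar\partial H=\partial\rho\;\mu S_\rho g+\overline{\partial\rho}\,g .
$$
Now apply (6) with $\nu=\mu$. ∎

For (i)⇒(ii), it remains to find an admissible $\rho$ with $\rho(\mathbb R)=\Gamma$ and compactly supported dilatation. This is done in Section 5.

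## 4. Invertibility implies the chord-arc condition

Suppose $h\in X_c\cap L^p$ for some $2<p<\infty$. Then $Th$ is locally absolutely continuous on $\mathbb R$, and
$$
\|(Th)'\|_{L^2(\mathbb R)}\lesssim\|h\|_X.\tag{10}
$$
Indeed, let $h_n$ be the truncations of $h$. By Hölder's inequality, $Th_n\to Th$ pointwise. Each $Th_n$ is holomorphic near $\mathbb R$ with derivative $Sh_n$. By (5) with $\rho=\mathrm{id}$, these derivatives converge in $L^2(\mathbb R)$ and satisfy the stated bound.

**Proof of (ii)⇒(i).** Fix an interval $[a,b]$ of length $\ell$. Put $z_0=a+i\ell$ and $w_0=\rho(z_0)$. Let $D=B(w_0,d)$ be the largest disc about $w_0$ contained in $\rho(B(z_0,\ell/2))$. By quasisymmetry,
$$
|\rho(t)-w_0|\lesssim d\lesssim|\rho(b)-\rho(a)|\qquad(a\le t\le b).\tag{11}
$$

Let $H=(T\mathbf 1_D)\circ\rho$ and $h=\bar\partial H$. By (9), $h$ has compact support and lies in $L^p$ for some $p>2$. The function $H-Th$ is entire and vanishes at infinity. Hence $H=Th$ and $\partial H=Sh$. By (9) again,
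$$|(I-\mu S)h|^2\le J_\rho\,\mathbf 1_{\rho^{-1}(D)}.$$
Since $y\ge\ell/2$ on $\rho^{-1}(D)$, estimates (10) and (1) give
$$
\int_{\mathbb R}|H'|^2dx\lesssim\|h\|_X^2\lesssim\|(I-\mu S)h\|_X^2\le\frac{2\pi d^2}{\ell}.
$$

On $\mathbb R$ we have $H=d^2/(\rho-w_0)$. So $\rho=w_0+d^2/H$ is absolutely continuous on $[a,b]$, and there $|\rho'|=|H'|\,|\rho-w_0|^2/d^2\lesssim|H'|$ by (11). Therefore
$$
\operatorname{length}\rho([a,b])\lesssim\ell^{1/2}\|H'\|_{L^2(\mathbb R)}\lesssim d\lesssim|\rho(b)-\rho(a)| .
$$
The constants depend only on $\|\mu\|_\infty$ and the constant in (1). ∎

Estimate (10) also gives Theorem 3 of [AG]. If $\rho$ is quasiconformal, conformal near $\infty$, and $\bar\partial\rho\in X$, then $\rho-T\bar\partial\rho$ is affine. So $\rho|_{\mathbb R}$ is locally absolutely continuous, with derivative in $L^2_{\rm loc}$.

## 5. Construction of the map

**Proposition 4.** *If $\Gamma$ is a chord-arc quasicircle analytic at $\infty$, then $\Gamma=\rho(\mathbb R)$ for an admissible $\rho$ that is conformal near $\infty$.*

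*Proof.* Constants may now depend on $\Gamma$. After an affine map, $\gamma(z)=z+O(1/z)$. Let $r:\mathbb R\to\Gamma$ be a parametrization that equals $\gamma$ outside a large interval and has constant speed on that interval. Since $\Gamma$ is chord-arc, $r$ is bilipschitz.

Let $\Phi$ be a Riemann map of $\mathbb H$ onto the left side of $\Gamma$, fixing $\infty$ and extended quasiconformally to $\mathbb C$. Then $k=r^{-1}\circ\Phi$ is an increasing homeomorphism of $\mathbb R$. Near $\infty$ it equals $\gamma^{-1}\circ\Phi$, which extends conformally from $\mathbb H$ by Schwarz reflection. Precomposing $\Phi$ with a real affine map, we may assume that this extension is $z+O(1/z)$. Then $k(t)-t$ is bounded and tends to $0$ at infinity. Also $k'(t)\to1$ as $|t|\to\infty$, and $\Phi'(z)\to1$ as $z\to\infty$ in $\mathbb H$.

Quasisymmetry and Koebe's theorem give, for $z\in\mathbb H$,
$$
k(x+y)-k(x-y)\simeq|\Phi(x+y)-\Phi(x-y)|\simeq\operatorname{dist}(\Phi(z),\Gamma)\simeq y|\Phi'(z)|.\tag{12}
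$$

**Step 1. The positive harmonic function $W=P[dk]$ satisfies $W\simeq|\Phi'|$.**

The lower bound is immediate from (12).

For a univalent $\Psi$ on $\mathbb H$, Bieberbach's inequality $|a_2|\le2$ reads $|1+i\Psi''(i)/\Psi'(i)|\le2$. Equality forces $\Psi(\mathbb H)$ to be a slit plane, which is impossible if $\Psi$ extends to a homeomorphism of $\mathbb C$. The maps $\zeta\mapsto\Phi(x+y\zeta)$, normalized to fix $0$ and $1$, lie in a compact family of such homeomorphisms. Hence $|1+iy\Phi''(z)/\Phi'(z)|\le2-\delta$ for some fixed $\delta>0$. Taking real parts gives
$$y\,\partial_y\log|\Phi'|\le1-\delta.$$
Splitting the Poisson integral dyadically and using (12), we obtain
$$
W(z)\lesssim\sum_{n\ge0}2^{-n}|\Phi'(x+i2^ny)|\le\sum_{n\ge0}2^{-n\delta}|\Phi'(z)|\lesssim|\Phi'(z)| .
$$

**Step 2. A bilipschitz extension of $r$.**

On $\mathbb H$ put
$$v=P[k-\mathrm{id}],\qquad U=x+v,\qquad E=U+2iy\,\bar\partial U .$$
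The function $U$ is real and harmonic, and $U_x=W$. Direct differentiation gives
$$
\operatorname{Im}E=yW,\qquad\partial E=W,\qquad
\bar\partial E=2iy\,\bar\partial W=-\frac1\pi\int_{\mathbb R}\frac{y\,dk(t)}{(t-\bar z)^2}.\tag{13}
$$
Thus $-\mu_E(z)$ is the mean of the unimodular function $(t-z)/(t-\bar z)$ with respect to the probability measure $y\,dk(t)/(\pi W(z)|t-z|^2)$.

By (12), Step 1 and Koebe's distortion theorem, this measure gives mass $\gtrsim1$ to each of $[x-y,x+y]$ and $[x+2y,x+4y]$. The unimodular function maps these intervals to two disjoint closed arcs that do not depend on $z$. Hence $\sup|\mu_E|<1$, and both singular values of $DE$ are comparable to $W\simeq|\Phi'|$.

The harmonic function $v$ is bounded and continuous on $\overline{\mathbb H}$. By the interior gradient estimate, $y\nabla v$ is bounded and tends to $0$ at each point of $\mathbb R$. So $E-\mathrm{id}$ is bounded, and $E$ extends continuously to $\mathbb R$ with values $k$. Therefore $E:\mathbb H\to\mathbb H$ is a proper local diffeomorphism. It is then a covering map, hence a diffeomorphism.

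Define $\rho_0=\Phi\circ E^{-1}$ on $\overline{\mathbb H}$, and make the same construction in the lower half-plane. This gives an orientation-preserving homeomorphism $\rho_0$ of $\mathbb C$ extending $r$. The derivatives of $\rho_0$ and $\rho_0^{-1}$ are bounded off $\mathbb R$ and $\Gamma$ respectively. It follows that $\rho_0$ is bilipschitz: cut any segment at its first and last points on $\mathbb R$ (or $\Gamma$), and use the bilipschitz bound for $r$ between those points.

By (13), both $|\partial E-1|$ and $|\bar\partial E|$ are at most $P[\,|dk-dt|\,]$. This tends to $0$ as $z\to\infty$, because $k'(t)\to1$. Hence
$$
D\rho_0(z)\to I\qquad(z\to\infty,\ z\notin\mathbb R).\tag{14}
$$

**Step 3. The Carleson condition.**

Put $V=|\Phi'|^2/W$, so $V\simeq W$. Since $\log|\Phi'|$ and $W$ are harmonic, (13) gives
$$
\Delta V\ge V\,\Delta\log V=V\frac{|\nabla W|^2}{W^2}\simeq\frac{W|\mu_E|^2}{y^2}.
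$$
For a large constant $C$, the function $CW-V$ is therefore positive and superharmonic. By the Riesz decomposition, it dominates the Green potential of $\Delta V$.

The Green function $\log|(z-\bar z_0)/(z-z_0)|$ with pole $z_0=x_0+is$ is $\gtrsim y/s$ on $B^+(x_0,s)=B(x_0,s)\cap\mathbb H$. Consequently
$$
\int_{B^+(x_0,s)}\frac{W|\mu_E|^2}{y}\,dm\lesssim sW(z_0)\simeq k(x_0+s)-k(x_0-s).\tag{15}
$$

Given a half-disc $B^+(k(x_0),\ell)$, take the least $s$ for which $E(B^+(x_0,s))$ contains it. Since $E=\rho_0^{-1}\circ\Phi$ is quasisymmetric, the right side of (15) is $\lesssim\ell$. Also $|\mu_{\rho_0}\circ E|=|\mu_E|$ and $J_E/\operatorname{Im}E\le W/y$. Changing variables in (15) gives
$$
\int_{B^+(k(x_0),\ell)}\frac{|\mu_{\rho_0}|^2}{y}\,dm\lesssim\ell .
$$
The same holds in the lower half-plane, so $\rho_0$ is admissible.

**Step 4. Compact support.**

Let $e=\rho_0-\gamma$ and fix $\varepsilon>0$. By (14), there is an $R$ such that, in the region $|z|\ge R$, we have $e=0$ on $\mathbb R$ and $\|De\|\le\varepsilon$ off $\mathbb R$. Integrating along circles centred at $0$ gives $|e(z)|\le2\varepsilon|y|$ in that region.

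Take a cutoff $0\le\chi\le1$ with $\chi=0$ for $|z|\le R$, $\chi=1$ for $|z|\ge2R$, and $|\nabla\chi|\le1/R$. Then $\chi e$ is $5\varepsilon$-Lipschitz on $\mathbb C$. For small $\varepsilon$, the map $(\chi e)\circ\rho_0^{-1}$ is a contraction, so
$$\rho=\rho_0-\chi e$$
is an orientation-preserving bilipschitz homeomorphism. It equals $r$ on $\mathbb R$ and $\gamma$ for $|z|\ge2R$.

Finally, $\bar\partial\rho=(1-\chi)\bar\partial\rho_0-e\,\bar\partial\chi$, and the last term is $O(|y|)$ with compact support. Hence $[\mu_\rho]<\infty$. ∎

Propositions 3 and 4 and the Boundedness Theorem give (i)⇒(ii), with $\rho$ bilipschitz. Together with Section 4, this proves the Main Theorem.

## References

[A] L. V. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., Amer. Math. Soc., 2006.

[AG] K. Astala and M. J. González, Chord-arc curves and the Beurling transform, *Invent. Math.* 205 (2016), 57–81. Numbering and comparisons refer to arXiv:1502.02181.

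[AIM] K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton Univ. Press, 2009.

[BG] J. Bruna and M. J. González, $L^2$ estimates on chord-arc curves, *Pacific J. Math.* 190 (1999), 225–233.

[CJS] R. R. Coifman, P. W. Jones and S. Semmes, Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves, *J. Amer. Math. Soc.* 2 (1989), 553–564.

[FKP] R. Fefferman, C. Kenig and J. Pipher, The theory of weights and the Dirichlet problem for elliptic equations, *Ann. of Math.* 134 (1991), 65–124.

[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[JK] D. Jerison and C. Kenig, Hardy spaces, $A_\infty$, and singular integrals on chord-arc domains, *Math. Scand.* 50 (1982), 221–247.

[KKPT] C. Kenig, H. Koch, J. Pipher and T. Toro, A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations, *Adv. Math.* 153 (2000), 231–298.

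[L] T. Liu, Conformal welding of chord-arc curves, arXiv:2608.24745 (2026).

[S] S. Semmes, Estimates for $(\bar\partial-\mu\partial)^{-1}$ and Calderón's theorem on the Cauchy integral, *Trans. Amer. Math. Soc.* 306 (1988), 191–232; and Quasiconformal mappings and chord-arc curves, ibid., 233–263.

[Z] M. Zinsmeister, Les domaines de Carleson, *Michigan Math. J.* 36 (1989), 213–220.
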